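# A short Hamiltonian proof of the stability of planes under skew mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Ze Li's theorem on global regularity, scattering and wave operators for the skew mean curvature flow near a plane, in every dimension $n\ge3$. For a graph, the flow is exactly $u_t=i\,\operatorname{div}\nabla L(Du)$, where $L$ is the area integrand. One energy identity for this equation controls both time derivatives and differences of solutions, and it survives frequency truncation. The proof therefore needs no local well-posedness theory, curvature evolution equations, local smoothing or endpoint Strichartz theorem.

## 1. Introduction

The skew mean curvature flow of immersions $F(t):\mathbb R^n\to\mathbb R^{n+2}=\mathbb R^n\times\mathbb C$ is
$$\partial_tF=J\mathbf H. \tag{1}$$
Here $\mathbf H$ is the mean curvature vector and $J$ is the positive rotation by $\pi/2$ in the normal plane. Fix a plane $E(x)=(x,\xi_1\cdot x+a_1,\xi_2\cdot x+a_2)$. Put $H^k_E=E+H^k$ and $k_n=\lceil n/2\rceil+1$.

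We prove the following result, which is Theorem 1.1 of [1].

**Theorem 1.** *Let $n\ge3$ and let $k\ge n+4$ be an integer. There is $\epsilon_*>0$ such that the following hold.*

*(a) If $\|F_0-E\|_{H^k}\le\epsilon_*$, then (1) has a unique solution $F\in C(\mathbb R;H^k_E)$ with $F(0)=F_0$. If $F_0$ also lies in every $H^\sigma_E$, then $F$ is smooth and lies in every $C(\mathbb R;H^\sigma_E)$.*

*(b) There are $B\in SO(n+2)$, $e\in\mathbb R^{n+2}$, a time-independent diffeomorphism $\Phi$ of $\mathbb R^n$, and $\phi_\pm\in H^k$ such that $\widetilde F(t,x)=BF(t,\Phi(x))-e$ satisfies*
$$\widetilde F(0,x)=(x,u_0(x)),\qquad \lim_{t\to\pm\infty}\|\widetilde F^{n+1}+i\widetilde F^{n+2}-e^{it\Delta}\phi_\pm\|_{H^{k_n}}=0 .$$

*(c) If $\|\phi\|_{H^k}\le\epsilon_*$, there is $F_0$ with $\|F_0-(x,0,0)\|_{H^k}\le C\|\phi\|_{H^k}$ whose solution satisfies $\|F^{n+1}+iF^{n+2}-e^{it\Delta}\phi\|_{H^{k_n}}\to0$ as $t\to+\infty$.*

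The normalization in (b) is printed in [1] as $(x,0,0)$, which would force the initial surface to be flat. The graph form above is the one constructed in [1, §2.2].

### Previous results

Li's proof [1] is the most direct one known to us. It imports local well-posedness and a continuation criterion from [2]. It also imports the covariant energy estimates of Song–Sun [3] and Song [4], and the comparison between covariant and flat Sobolev norms. These are combined with the endpoint theorem of Keel–Tao [5], separately for even and odd $n$. Wave operators are obtained by compactness and a weighted estimate.

Later work treats much rougher data by heavier methods. Huang–Li–Tataru [6] use harmonic coordinates and the Coulomb gauge for $n\ge4$. Global well-posedness in the critical Besov space is due to Lai–Shao–Zhang–Zhou [7] for $n\ge5$, and to Shao–Zhang–Zhou [8] for $n\ge3$. The latter uses modified heat gauges, bilinear estimates and interaction Morawetz estimates. Ifrim–Tataru [9] treat general cubic quasilinear Schrödinger equations with real scalar principal part by paradifferential and Morawetz methods. We do not recover these low-regularity results.

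### What is new

The contribution is the proof. One identity, Lemma 4, replaces both the local theory and the covariant estimates, and also gives uniqueness and wave operators. The only dispersive input is the explicit Gaussian kernel. Sections 2–4 prove the following statement, which is stronger than the graph result of [1].

**Theorem 2.** *Let $n\ge3$, and let $k_0$ be the least odd integer greater than $n/2+4$, so that $7\le k_0\le n+4$. Let $L:\mathbb C^n=\mathbb R^{2n}\to\mathbb R$ be smooth, with*
$$f(p):=\nabla L(p)=p+q(p),\qquad q(p)=O(|p|^3).$$
*There are $\epsilon,\epsilon'>0$ such that the following hold for every integer $k\ge k_0$.*

*(a) If $u_0\in H^k$ and $\|u_0\|_{H^{k_0}}\le\epsilon$, then*
$$u_t=i\operatorname{div}f(Du),\qquad u(0)=u_0, \tag{2}$$
*has a unique solution $u\in C(\mathbb R;H^k)$. It satisfies*
$$\sup_t\|u(t)\|_{H^k}\le C_k\|u_0\|_{H^k},\qquad \|u\|_{L^2_tW^{3,\infty}_x}\le C\|u_0\|_{H^{k_0}}. \tag{3}$$

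*(b) The limits $\phi_\pm=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^k$.*

*(c) Every $\phi\in H^k$ with $\|\phi\|_{H^{k_0}}\le\epsilon'$ equals $\phi_+$ for exactly one such $u_0$, and $\|u_0\|_{H^k}\le C_k\|\phi\|_{H^k}$.*

The proof in [1] identifies the flow with a moving graph. A moving graph in general solves only $(\partial_tF)^\perp=J\mathbf H$. With that reading, Theorem 1 follows from Theorem 2 and the change of variables in §5.1. For the literal equation (1), the usual estimates lose a derivative of $F$, as noted in [4, 6]. In §§5.2–5.3 we show that no loss occurs here, so Theorem 1 also holds as written. This step is not carried out in [1].

Several ideas are borrowed. The Hamiltonian nature of the flow is due to Marsden–Weinstein [10] and Haller–Vizman [11]. Feola–Iandoli [12] use Hamiltonian structure, through paradifferential calculus, for local theory on tori. Trading one time derivative for two space derivatives is a device of Kato [13]. Coupling energy and decay estimates goes back to Klainerman–Ponce [14]. Step 3 of §4 is a Hilbert space version of the nonlinear interpolation argument in [15].

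### Notation and standard tools

We write $D$ for spatial derivatives. All inner products are real, so $\langle z,iz\rangle=0$. The $H^s$ norms are defined with the Fourier weight $\langle\xi\rangle^s$. Theorem 2 uses Sobolev embedding and three textbook facts; see [16, Ch. 13] for the first two.

- **Gagliardo–Nirenberg.** For integers $s\ge1$ and $0\le j\le s$, and for $j/s\le\theta\le1$, we have $\|D^jh\|_{L^{2/\theta}}\lesssim\|h\|_\infty^{1-\theta}\|h\|_{H^s}^\theta$.
- **Moser.** If $\|U\|_\infty\le1$, then $\|q(U)\|_{H^s}\lesssim\|U\|_\infty^2\|U\|_{H^s}$.
- **M. Riesz.** The Fourier projection $P_N$ onto the cube $[-N,N]^n$ is bounded on $L^p$ for $1<p<\infty$, uniformly in $N$.

## 2. The graph equation

Let $G=(x,u(t,x))$, with metric $g_{jl}=\delta_{jl}+\partial_ju\cdot\partial_lu$ and $|g|=\det g$. By the definition of $J$,
$$\det(\partial_1G,\dots,\partial_nG,Z,W)=|g|^{1/2}\,JZ^\perp\cdot W\qquad (Z,W\in\mathbb R^{n+2}).$$
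For $Z=G_t=(0,u_t)$ and $W=(0,w)$, the left side is $iu_t\cdot w$. Hence the $\mathbb C$-component of $JG_t^\perp$ is $|g|^{-1/2}iu_t$. The $\mathbb C$-component of $\mathbf H=\Delta_gG$ is $\Delta_gu$.

A normal vector to a graph is determined by its $\mathbb C$-component. Therefore $G_t^\perp=J\mathbf H$ is equivalent to
$$iu_t+\partial_j\big(|g|^{1/2}g^{jl}\partial_lu\big)=0 .$$
This is (2) with $L(p)=\sqrt{\det(\delta_{jl}+p_j\cdot p_l)}=1+\frac12|p|^2+O(|p|^4)$.

## 3. Three estimates

Let $P$ be $P_N$ or the identity, and consider
$$u_t=iP\operatorname{div}f(Du),\qquad u=Pu. \tag{4}$$
No constant below depends on $P$. Write
$$U=Du,\qquad \beta(t)=\|u(t)\|_{W^{3,\infty}}.$$
Fix $\delta\in(0,1]$ so small that $\|u\|_{H^{k_0}}\le\delta$ implies $\beta\le1$ and $|q'(U)|\le\frac12$.

In this section, solutions belong to $C(I;H^{k_0})$ for an interval $I$ and satisfy $\|u(t)\|_{H^{k_0}}\le\delta$ there. Differentiating (4) gives
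$$U_t=i\Delta U+iPD\operatorname{div}q(U). \tag{5}$$
The last term is $O(\beta^2)$ in $H^{k_0-3}\subset L^\infty$, by Moser's estimate. Thus
$$\|U_t\|_\infty\lesssim\beta . \tag{6}$$

### Dispersion

**Lemma 3.** *If $n\ge3$ and $\sigma>n/2-1$, then $\|e^{it\Delta}\phi\|_{L^2_tL^\infty_x}\lesssim\|\phi\|_{H^\sigma}$.*

*Proof.* We have
$$(1-\Delta)^{-\sigma}e^{it\Delta}=\frac1{\Gamma(\sigma)}\int_0^\infty e^{-\rho}\rho^{\sigma-1}e^{(\rho+it)\Delta}\,d\rho,$$
and the kernel of $e^{(\rho+it)\Delta}$ is bounded by $|\rho+it|^{-n/2}$. Since $n>2$, the $L^1\to L^\infty$ norm $\kappa(t)$ of the left side satisfies
$$\int\kappa\,dt\lesssim\int_0^\infty e^{-\rho}\rho^{\sigma-n/2}\,d\rho<\infty.$$
For $T=e^{it\Delta}(1-\Delta)^{-\sigma/2}$, Young's inequality gives $\|T^*h\|_2^2=\langle TT^*h,h\rangle\le\|\kappa\|_{L^1}\|h\|^2_{L^2_tL^1_x}$. The lemma follows by duality. ∎

For a solution of (4) in $H^k$, Moser's estimate gives
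$$\|\partial_t(e^{-it\Delta}u)\|_{H^{k-2}}\lesssim\beta^2\|u\|_{H^k}. \tag{7}$$
Let $t_0\in I$, and let $0\le a<k-1-n/2$ be an integer. Duhamel's formula, Minkowski's inequality and Lemma 3 yield
$$\|u\|_{L^2(I;W^{a,\infty})}\le\|e^{i(t-t_0)\Delta}u(t_0)\|_{L^2(I;W^{a,\infty})}+C\|\beta\|^2_{L^2(I)}\|u\|_{L^\infty(I;H^k)}. \tag{8}$$
The first term on the right is $\lesssim\|u(t_0)\|_{H^k}$. The pair $a=3$, $k=k_0$ is allowed.

### The energy identity

**Lemma 4.** *Let $A(t,x)$ be a real symmetric matrix on $\mathbb R^{2n}$, with bounded continuous first derivatives and $|A-\mathrm{Id}|\le\frac12$. Suppose that $v=Pv\in C^1(I;H^2)$ solves*
$$v_t=iP\operatorname{div}(A\,Dv+R).$$
*Then $\mathcal E=\|v\|_2^2+\langle A\,Dv,Dv\rangle\simeq\|v\|_{H^1}^2$ satisfies*
$$|\mathcal E'|\lesssim(\|A-\mathrm{Id}\|_\infty+\|A_t\|_\infty)\,\mathcal E+\|R\|_{H^2}\,\mathcal E^{1/2}.$$

*Proof.* With $z=\operatorname{div}(A\,Dv)$ we have $\langle z,iPz\rangle=0$. Consequently
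$$\frac d{dt}\langle A\,Dv,Dv\rangle=\langle A_tDv,Dv\rangle-2\langle z,v_t\rangle=\langle A_tDv,Dv\rangle+2\langle A\,Dv,iPD\operatorname{div}R\rangle .$$
Also $\frac d{dt}\|v\|_2^2=-2\langle Dv,\,i(A-\mathrm{Id})Dv+iR\rangle$. ∎

The difference of two solutions $u,\tilde u$ satisfies this equation with $R=0$ and
$$A=\int_0^1f'\big(\tau U+(1-\tau)\tilde U\big)\,d\tau.$$
This matrix is symmetric because $f=\nabla L$. By (6), $|A-\mathrm{Id}|+|A_t|\lesssim\beta^2+\tilde\beta^2$. Gronwall's inequality gives, for all $t,t'\in I$,
$$\|u(t)-\tilde u(t)\|_{H^1}\le2\exp\Big(C\int_I(\beta^2+\tilde\beta^2)\Big)\,\|u(t')-\tilde u(t')\|_{H^1}. \tag{9}$$

### Counting time derivatives

Give the derivative $\partial^\alpha=\partial_t^{\alpha_0}\partial_x^{\alpha'}$ the *weight* $[\alpha]=2\alpha_0+|\alpha'|$ and the *excess* $\mu(\alpha)=\max([\alpha]-2,0)$. Note that $\mu(\alpha)+\mu(\gamma)\le\mu(\alpha+\gamma)$.

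**Lemma 5.** *Let $u\in C^\infty(I;H^\infty)$ solve (4). Let $s\ge3$ be an integer and $0\le\theta\le1$. If $l\ge1$ and $\sum_{j=1}^l\mu(\alpha^j)\le\theta(s-2)$, then*
$$\Big\|\prod_{j=1}^l|\partial^{\alpha^j}U|\Big\|_{L^{2/\theta}}\lesssim\beta^{\,l-\theta}\,\|U\|_{H^s}^\theta .$$

*Proof.* Write $\theta=\sum\theta_j$ with $\mu(\alpha^j)\le\theta_j(s-2)$. Hölder's inequality reduces the estimate for a product to the estimates for its factors.

For a single factor $\partial^\alpha U$, the case $\theta=0$ follows from (6) and the definition of $\beta$. For $\theta>0$ we induct on $\alpha_0$. If $\alpha_0=0$, apply Gagliardo–Nirenberg in $H^{s-2}$ to the derivatives of $U$ of order at most two.

If $\alpha_0\ge1$, the equation $U_t=iPD\operatorname{div}f(U)$ expresses $\partial^\alpha U$ through terms $P\partial^\gamma f(U)$, where $[\gamma]=[\alpha]$ and $\gamma_0=\alpha_0-1$. By the chain rule, $|\partial^\gamma f(U)|$ is bounded by products of total excess at most $\mu(\alpha)$, whose factors have fewer than $\alpha_0$ time derivatives. Now use the induction hypothesis, $\beta\le1$, and the boundedness of $P$ on $L^{2/\theta}$. ∎

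## 4. Proof of Theorem 2

**Step 1. Energy estimate for odd $k$.** Let $k=2m+1\ge k_0$, let $u$ be as in Lemma 5, and let $0\in I$. We claim that
$$\|u\|_{L^\infty(I;H^k)}\le C_k\exp\big(C_k\|\beta\|^2_{L^2(I)}\big)\,\|u(0)\|_{H^k}. \tag{10}$$

Apply Lemma 4 with
$$v=\partial_t^mu,\qquad A=f'(U),\qquad R=\partial_t^m\big(q(U)\big)-q'(U)\partial_t^mU .$$
As before, $|A-\mathrm{Id}|+|A_t|\lesssim\beta^2$.

Every term of $R$, $DR$ and $D^2R$ has the form $q^{(l)}(U)[\partial^{\alpha^1}U,\dots,\partial^{\alpha^l}U]$. Its total weight is at most $2m+2$, and at least two factors carry a time derivative. Its total excess is therefore at most $2m-2$. When $l=2$, the bound $|q''(U)|\lesssim\beta$ supplies one more factor $\beta$. Lemma 5 with $s=2m$ and $\theta=1$ gives
$$\|R\|_{H^2}\lesssim\beta^2\|u\|_{H^k}.$$
Moreover, $|\frac d{dt}\|u\|_2^2|=2|\langle U,iq(U)\rangle|\lesssim\beta^2\|u\|_{H^1}^2$. So (10) follows from Gronwall's inequality for $\|u\|_2^2+\mathcal E$, once we know that
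$$\|u\|_2+\|\partial_t^mu\|_{H^1}\simeq\|u\|_{H^k}. \tag{11}$$

The bound $\lesssim$ in (11) follows from Lemma 5, applied to $Dv=\partial_t^mU$ and to $v=iP\operatorname{div}\partial_t^{m-1}f(U)$.

For the converse, put $Z_j=\partial_t^j\Delta^{m-j}$. By (5),
$$Z_{j+1}U=iZ_jU+i\Pi Z_j\big(q(U)\big)\qquad(0\le j<m),$$
where $\Pi=P\Delta^{-1}D\operatorname{div}$ has norm at most one on $L^2$. Each term of $Z_j(q(U))-q'(U)Z_jU$ has total weight $2m$ and at least two factors of positive weight. Its total excess is therefore at most $2m-3$. Lemma 5 with $s=2m-1$, together with $|q'(U)|\le\frac12$, gives
$$\|Z_jU\|_2\le2\|Z_{j+1}U\|_2+C_k\|u\|_{H^{k-1}}.$$
Hence $\|\Delta^mU\|_2\lesssim\|\partial_t^mU\|_2+\|u\|_{H^{k-1}}$. The last term is absorbed using $\|u\|_{H^{k-1}}\le\eta\|u\|_{H^k}+C_\eta\|u\|_2$. This proves (11) and (10), with $\delta$ independent of $k$.

**Step 2. Smooth solutions and uniqueness.** Let $u_0\in H^\infty$ with $\|u_0\|_{H^{k_0}}\le\epsilon$. For $P=P_N$, equation (4) is an ODE in $P_NL^2$, whose vector field is smooth and is Lipschitz on bounded sets. Let $u_N$ be its solution with datum $P_Nu_0$.

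Suppose that on an interval $I\ni0$ we have
$$\|u_N\|_{L^\infty(I;H^{k_0})}+\|u_N\|_{L^2(I;W^{3,\infty})}\le\delta.$$
Then (10) and (8) bound the same quantity by $C\|u_0\|_{H^{k_0}}$, which is at most $\delta/2$ for small $\epsilon$. By continuity, $u_N$ is global. By (10), it satisfies (3) for every odd $k\ge k_0$.

Thus $u_N$ and $\partial_tu_N$ are bounded in every $H^s$, uniformly in $N$ and $t$. By Arzelà–Ascoli, a subsequence converges locally uniformly, together with all spatial derivatives. Since $(1-P_N)\operatorname{div}f(Du_N)\to0$ in $L^\infty_tL^2_x$, the limit solves (2). It is Lipschitz in time with values in every $H^s$, and it inherits the bounds by Fatou's lemma.

For uniqueness, let $u$ be any solution with $H^{k_0}$ norm at most $\delta/2$. Suppose that another solution in $C(I;H^{k_0})$ agrees with $u$ at some time. It has norm at most $\delta$ near that time, so it agrees with $u$ nearby by (9). The set of times of agreement is therefore open and closed.

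**Step 3. General data and all $k\ge k_0$.** Let $u^j$, $j\ge0$, be the solution of (2) with datum $P_{2^j}u_0$. Put
$$w_j=u^{j+1}-u^j,\qquad c_j=2^{-j(k-1)}\|P_{2^{j+1}}u_0\|_{H^{2k-1}}.$$
Summing a geometric series on the Fourier side gives $\sum c_j^2\lesssim\|u_0\|_{H^k}^2$.

The function $w_j(0)$ has frequencies $|\xi|\ge2^j$. So (9), and (3) at the odd index $2k-1$, give uniformly in $t$
$$\|w_j\|_{H^1}\lesssim2^{-j(k-1)}c_j,\qquad\|w_j\|_{H^{2k-1}}\lesssim2^{j(k-1)}c_j .$$
For $j\ge l$ it follows that
$$|\langle w_j,w_l\rangle_{H^k}|\le\|w_j\|_{H^1}\|w_l\|_{H^{2k-1}}\lesssim2^{-(j-l)(k-1)}c_jc_l .$$
Hence $\sup_t\|u^{j_2}-u^{j_1}\|_{H^k}^2\lesssim\sum_{j\ge j_1}c_j^2$ for $j_2>j_1$. Also $\|u^0\|_{H^k}\lesssim\|P_1u_0\|_{H^{2k-1}}\lesssim\|u_0\|_2$.

So $u^j$ converges in $H^k$, uniformly for $t\in\mathbb R$, to a solution $u\in C(\mathbb R;H^k)$ satisfying (3). Its $H^{k_0}$ norm is at most $\delta/2$, so it is unique. This proves (a).

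**Step 4. Scattering.** By (7) at index $k+2$, each $e^{-it\Delta}u^j(t)$ converges in $H^k$ as $t\to\pm\infty$. The uniform convergence in Step 3 gives (b).

Letting $t$ or $t'$ tend to $+\infty$ in (9), we also obtain
$$\|\phi_+-\tilde\phi_+\|_{H^1}\simeq\|u_0-\tilde u_0\|_{H^1}. \tag{12}$$

**Step 5. Wave operators.** Let $u^T$ be the global solution with $u^T(T)=e^{iT\Delta}\phi$. For small $\epsilon'$, (3) gives
$$\|u^T(0)\|_{H^{k_0}}\le\epsilon,\qquad\|u^T(0)\|_{H^k}\le C_k\|\phi\|_{H^k}.$$
Apply (8) on $[T,\infty)$ with $a=3$ and index $k_0$. The last term can be absorbed, so
$$\|\beta^T\|_{L^2(T,\infty)}\le2\|e^{it\Delta}\phi\|_{L^2((T,\infty);W^{3,\infty})}\longrightarrow0\qquad(T\to\infty).$$
Integrating (7) over $[T,\infty)$ shows that the scattering state $\phi_+^T$ tends to $\phi$ in $H^1$.

By (12), $u^T(0)$ converges in $H^1$ to some $u_0$. This limit obeys the same $H^{k_0}$ and $H^k$ bounds. By (12) again, its scattering state is $\phi$, and no other datum as in (a) has this state. ∎

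## 5. Proof of Theorem 1

We use two standard facts. Let $s>n/2+1$ be an integer.

- **Composition** [17]. The set $\mathcal D^s$ of orientation-preserving $C^1$ diffeomorphisms in $\mathrm{id}+H^s$ is open in $\mathrm{id}+H^s$ and is a topological group. Composition $H^s\times\mathcal D^s\to H^s$ is continuous.
- **Transport** [18, §3.2]. Let $V\in C(\mathbb R;H^s)$, let $0\le\sigma\le s$ be an integer, and let $h\in C(\mathbb R;H^\sigma)$. Then $(\partial_t+V\cdot D)\Theta=h$ has a unique solution in $C(\mathbb R;H^\sigma)$ for each datum in $H^\sigma$. On bounded time intervals its norm is controlled by the datum and $\|h\|_{L^1H^\sigma}$.

By Picard iteration, existence and uniqueness for the transport equation persist if we add a term $K(t)\Theta$, where $K(t)$ is a continuous family of bounded operators on $H^\sigma$.

### 5.1. Reduction to graph data

Choose $B\in SO(n+2)$ and $e$ so that $BE(x)-e=(\Lambda x,0)$, with $\Lambda$ linear and $\det\Lambda>0$. Then
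$$BF_0\circ\Lambda^{-1}-e=(X_0,h),$$
with $X_0-\mathrm{id}$ and $h$ small in $H^k$. By the composition fact, $X_0\in\mathcal D^k$, and $u_0=h\circ X_0^{-1}$ is small in $H^k$. Take $\Phi=\Lambda^{-1}\circ X_0^{-1}$.

These changes preserve (1) and the regularity classes in Theorem 1. We may therefore assume that $E=(x,0)$ and $F_0=(x,u_0)$. Let $u$ be given by Theorem 2, so that $\sup_t\|u\|_{H^k}$ is small. By §2, the graph $G=(x,u)$ solves $G_t^\perp=J\mathbf H$.

It remains to remove the tangential velocity. A reparametrization $F=G(t,X(t,x))$ has normal velocity exactly when
$$X_t=V(t,X),\qquad V^j=-g^{jl}\,\partial_lu\cdot u_t . \tag{13}$$
By (2), $V\in C(\mathbb R;H^{k-2})\subset C(\mathbb R;C_b^{k_n})$. Let $X$ be the flow of $V$ with $X(0)=\mathrm{id}$. Then $F=(X,u\circ X)$ is a global classical solution of (1).

Put $\mathcal T=\partial_t+V\cdot D$ and $\psi=X^{-1}=\mathrm{id}+\chi$. Then $\mathcal T\psi=0$, that is, $\mathcal T\chi=-V$ with $\chi(0)=0$. The transport fact gives $\chi\in C(\mathbb R;H^{k-2})$.

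If $u_0\in H^\infty$, this holds for every $k$. The composition fact then gives $F\in C(\mathbb R;H^\sigma_E)$ for every $\sigma$, and the equation gives smoothness in time.

### 5.2. No loss of derivatives, and uniqueness

We show that $\chi\in C(\mathbb R;H^k)$. The idea is to find a fourth-order elliptic operator whose commutator with $\mathcal T$ involves only four derivatives of $u$.

Call an operator *admissible* if it has the form
$$\sum_{1\le|\alpha|\le4}c_\alpha(Du,\dots,D^4u)\,\partial_x^\alpha,\qquad c_\alpha\text{ smooth},\quad c_\alpha(0)=0.$$
For example, $\Delta_g^2-\Delta^2$ is admissible.

**Lemma 6.** *There is an operator $\mathcal A$ such that $\mathcal A-\Delta^2$ and $\mathcal B=[\mathcal T,\mathcal A]$ are both admissible.*

*Proof.* We compute for smooth solutions. The resulting identities between coefficients pass to the limit in Step 3 of §4, in the sense of distributions.

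Since $F_t$ is normal, the metric $X^*g$ of $F$ has time derivative $-2F_t\cdot\partial_j\partial_lF$. This is the pullback of
$$S_{jl}=-2J\mathbf H\cdot\partial_j\partial_lG,$$
a smooth function of $(Du,D^2u)$. Its trace is $-2J\mathbf H\cdot\mathbf H=0$, so the volume form of $X^*g$ is constant in time. Pullback by $X$ turns $\mathcal T$ into $\partial_t$ and $\Delta_g$ into $\Delta_{X^*g}$. Therefore
$$Q:=[\mathcal T,\Delta_g]=-|g|^{-1/2}\,\partial_j\big(|g|^{1/2}S^{jl}\partial_l\,\cdot\,\big).$$

Third derivatives of $u$ enter $Q$ only through a term $c^l[D^3u]\,\partial_l$. Here $c^l$ is a linear map that depends smoothly on $(Du,D^2u)$. Writing $\equiv$ for equality modulo admissible operators, we get
$$[\mathcal T,\Delta_g^2]=Q\Delta_g+\Delta_gQ\equiv c^l\big[g^{ab}\partial_a\partial_bD^3u\big]\,\partial_l .$$

The equation $G_t^\perp=J\mathbf H$ reads $(0,u_t)^\perp=J(0,g^{ab}\partial_a\partial_bu)^\perp$. The map $w\mapsto(0,w)^\perp$ is an isomorphism onto the normal plane. Hence
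$$g^{ab}\partial_a\partial_bu=M(Du)\,u_t$$
for a smooth real $2\times2$ matrix $M$. Differentiating three times, we see that $g^{ab}\partial_a\partial_bD^3u-M\,\mathcal TD^3u$ depends only on $Du,\dots,D^4u$. By (2), the same is true of $\mathcal Tc^l$, $\mathcal TM$ and $DV$. Consequently
$$[\mathcal T,\Delta_g^2]\equiv\big[\mathcal T,\;c^l[MD^3u]\,\partial_l\big].$$
Take $\mathcal A=\Delta_g^2-c^l[MD^3u]\,\partial_l$. ∎

Since $k-4>n/2$, the coefficients of $\mathcal A-\Delta^2$ and $\mathcal B$ are small and continuous in time in the algebra $H^{k-4}\subset L^\infty$. For $\sigma=0$ and $\sigma=k-4$, the operator $\mathcal B:H^{\sigma+4}\to H^\sigma$ is therefore bounded. The operator $1+\mathcal A:H^{\sigma+4}\to H^\sigma$ is invertible, being a small perturbation of $1+\Delta^2$. Applied to the coordinate functions, these operators give $\mathcal Ax,\mathcal Bx\in C(\mathbb R;H^{k-4})$.

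Set
$$\Theta=\chi+\mathcal A\psi=(1+\mathcal A)\chi+\mathcal Ax\in C(\mathbb R;L^2).$$
Because $k\ge7$, the coefficients of $\mathcal A$ and the spatial derivatives of $\psi$ up to order four lie in $H^1_{\rm loc}(\mathbb R^{1+n})$. The Leibniz rule therefore applies and gives
$$\mathcal T\Theta=\mathcal B\psi-V=\mathcal B(1+\mathcal A)^{-1}(\Theta-\mathcal Ax)+\mathcal Bx-V .$$
The initial value $\Theta(0)=\mathcal Ax|_{t=0}$ lies in $H^{k-4}$. This linear transport equation has a solution in $C(\mathbb R;H^{k-4})$ and at most one in $C(\mathbb R;L^2)$. Hence $\Theta\in C(\mathbb R;H^{k-4})$, and so $\chi\in C(\mathbb R;H^k)$. The composition fact gives $X\in C(\mathbb R;\mathcal D^k)$ and $F\in C(\mathbb R;H^k_E)$.

For uniqueness, let $\hat F=(\hat X,\hat h)\in C(I;H^k_E)$ solve (1) and agree with $F$ at a time $t_0$. Near $t_0$ we have $\hat X\in\mathcal D^k$. The function $\hat u=\hat h\circ\hat X^{-1}$ is continuous in $H^k$ and solves the graph equation. Thus $\hat u=u$ by Step 2 of §4. Then $\hat X$ solves the ODE (13), so $\hat X=X$ near $t_0$. The set of times of agreement is open and closed. This proves Theorem 1(a).

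### 5.3. Asymptotics

Put $r=k_n\ge3$. Parts (b) and (c) of Theorem 1 follow from Theorem 2 once we prove
$$\|u(t)\circ X(t)-u(t)\|_{H^r}\longrightarrow0\qquad(t\to\pm\infty). \tag{14}$$

Let $b(t)=\|u(t)\|_{W^{r+1,\infty}}$. Since $k\ge n+4$, we have $r+1<k-1-n/2$. So $\|b\|_{L^2}$ is small by (8). The solution $u$ is bounded in $H^k$ and Lipschitz in time in $H^{k-2}$. It is therefore uniformly continuous in $H^{k-1}\subset W^{r+1,\infty}$. It follows that $b$ is bounded and that $b(t)\to0$ as $|t|\to\infty$.

By (13) and (2), $D^jV=O(b^2)$ uniformly in $x$ for $j<r$. In $D^rV$, the only term with more than $r+1$ derivatives of $u$ is $-g^{jl}\partial_lu\cdot D^ru_t$. Hence
$$D^rV=\mathcal TW+O(b^2),\qquad W^j=-g^{jl}\,\partial_lu\cdot D^ru=O(b^2).$$

Let $Y=X-\mathrm{id}$. Differentiating (13) and applying Gronwall's inequality gives $|DY|\le\frac12$, and $|\partial_tD^jY|\lesssim b^2$ for $j<r$. At order $r$, the corrected derivative
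$$Z=D^rY-W(t,X)[DX,\dots,DX]$$
satisfies $|Z_t|\lesssim b^2(1+|Z|)$. Since $b^2$ is integrable and $b\to0$, the function $Y(t)$ converges in $C^r_b$ as $t\to\pm\infty$.

We also know that $Y\in C(\mathbb R;H^k)$. So $\{Y(t)\}$ is precompact in the space of $C^r$ functions whose derivatives up to order $r$ vanish at infinity. Therefore
$$\omega(\rho)=\sup_{t\in\mathbb R,\ |x|\ge\rho}\ \sum_{j\le r}|D^jY(t,x)|$$
is bounded and tends to zero as $\rho\to\infty$.

Let $h=\sum_{j\le r+1}|D^ju|$. The chain rule and the fundamental theorem of calculus give
$$\sum_{j\le r}|D^j(u\circ X-u)(x)|\lesssim\omega(|x|)\Big(h(X(x))+\int_0^1h(x+\tau Y(x))\,d\tau\Big).$$
The maps $\mathrm{id}+\tau Y$ are uniformly bi-Lipschitz. Integrating separately over $|x|\le\rho$ and $|x|>\rho$, we find
$$\|u\circ X-u\|_{H^r}\lesssim\rho^{n/2}\,b(t)+\omega(\rho)\,\|u\|_{H^{r+1}}.$$
Let $|t|\to\infty$, and then $\rho\to\infty$. This proves (14) and completes the proof of Theorem 1. ∎
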